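\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\medskip\noindent\textbf{$\bullet$ #1}\ }

\title{A short proof of the refined matching count in regular hypergraphs}
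\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee recently proved that the matching partition function of an $n$-vertex $d$-regular $k$-uniform hypergraph $H$ satisfies
\[
\log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+(1+o(1))n(\lambda d)^{-1/k},
\]
provided that $d\ge n^\eps$ and that the codegrees and intersection coefficients of $H$ are small.
We give a short, self-contained proof of the full theorem.
For the lower bound, we differentiate the expected log partition function of a random induced subhypergraph with respect to its density, and one variance computation controls the error.
For the upper bound, we apply Jensen's inequality to the probability that a greedy algorithm returns a prescribed matching.
No martingales, regularization or entropy inequalities are used.

The proof needs no relation between $d$ and $n$.
It follows that a uniformly random matching of any $d$-regular linear $k$-uniform hypergraph misses $(1+o_d(1))nd^{-1/k}$ vertices on average, which answers a question of Lee.
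\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set of edges of a hypergraph is a \emph{matching} if no two of them share a vertex.
The \emph{matching partition function} of a hypergraph $H$ at \emph{activity} $\lambda>0$ is
\[
Z_H(\lambda)=\sum_M\lambda^{|M|},
\]
where $M$ runs over all matchings of $H$, the empty one included.
Normalizing the summands gives the \emph{Gibbs measure}, which is uniform when $\lambda=1$.
Our hypergraphs are finite and have no repeated edges.

Lee~\cite{Lee} found the second-order term of $\log Z_H(\lambda)$ for a large class of regular hypergraphs.
He deduced refined counts of partial Latin squares, partial designs and matroids of fixed rank.
The purpose of this paper is to prove his theorem by a much shorter argument.
We begin with the case of \emph{linear} hypergraphs, where each pair of vertices lies in at most one edge.

\begin{theorem}[Weighted counting in linear hypergraphs]\label{thm:linear}
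Fix $k\ge3$ and a compact interval $I\subset(0,\infty)$.
If $H$ is a $d$-regular linear $k$-uniform hypergraph on $n$ vertices, $d\ge2$ and $\lambda\in I$, then
\[
\log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+n(\lambda d)^{-1/k}
+O_{k,I}\bigl(nd^{-1/(k-1)}(\log d)^2\bigr).
\]
\end{theorem}

In~\cite[Theorem~1.1]{Lee} this formula is proved for $d\ge n^\eps$, with error $o(nd^{-1/k})$.

\parhead{Earlier counting results.}
Large matchings in regular hypergraphs with small codegrees are usually built by the R\"odl nibble or by the random greedy process.
Quantitative results of this kind are due to Alon, Kim and Spencer~\cite{AKS}, Bennett and Bohman~\cite{BB}, Gould and Kelly~\cite{GK} and Keevash~\cite{Keevash}, among others.
Such constructions also underlie the counting lower bounds of Asratian and Kuzjurin~\cite{AK} and of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}.
The corresponding upper bounds come from the entropy method; see Linial and Luria~\cite{LL} and Luria~\cite{Luria}.
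Bennett and Frieze~\cite{BF} determined $\log Z_H(1)$ to within $o(n)$ under a pair-codegree condition.
Lee~\cite{Lee} sharpened both methods enough to reach the scale $nd^{-1/k}$, and his is the only earlier proof at this precision that we know of.

\parhead{Vacancy and Kahn's conjecture.}
Kahn~\cite{Kahn} conjectured that a uniformly random matching of a $d$-regular linear $k$-uniform hypergraph misses each vertex with probability $(1+o_d(1))d^{-1/k}$.
This is true for graphs, by a theorem of Kahn and Kim~\cite{KK}, and false for all $k\ge3$, by a construction of Lee~\cite{LeeCounter}.
Lee's counting theorem shows that it holds on average over the vertices when $d\ge n^\eps$, and he asked whether this restriction can be removed~\cite[Question~9.2]{Lee}.
For unrestricted $n$, Gupta~\cite{Gupta} had bounded the average by $O_k(\log\log d/\log d)$.
Corollary~\ref{cor:statistics} below gives a positive answer to Lee's question.

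\subsection{The general counting criterion}

Let $H$ be $d$-regular and $k$-uniform, and let $\Delta_j=\Delta_j(H)$ be the largest number of edges that contain a common set of $j$ vertices.
The general theorem involves two kinds of parameters, both taken from~\cite{Lee}.
The first is
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma(H)=\sqrt{\frac{\Delta_2}{d}}+\max_{3\le j\le k}\Bigl(\frac{\Delta_j}{d}\Bigr)^{1/(j-1)}.
\end{equation}

\begin{definition}[Intersection coefficients]
Let $\Pi_k$ be the set of integer partitions $\pi$ of $k$ whose number of parts $m(\pi)$ lies between $2$ and $k-1$.
If $M$ is a matching, an edge $e\subseteq V(M)$ has \emph{pattern} $\pi$ when the nonzero numbers $|e\cap f|$, for $f\in M$, are the parts of $\pi$.
The coefficient $b_\pi=b_\pi(H)$ is the least number such that, for every matching $M$, at most $b_\pi|M|$ edges have pattern $\pi$.
\end{definition}

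\begin{theorem}[Weighted counting]\label{thm:main}
Fix $k\ge3$ and a compact interval $I\subset(0,\infty)$.
Let $H$ run through any sequence of $n$-vertex $d$-regular $k$-uniform hypergraphs for which $d\to\infty$,
\begin{equation}\label{eq:hyp}
\Gamma(H)=o\Bigl(\frac{d^{-1/k}}{(\log d)^2}\Bigr)
\qquad\text{and}\qquad
b_\pi(H)=o\Bigl(\frac{d^{m(\pi)/k}}{\log d}\Bigr)\quad(\pi\in\Pi_k).
\end{equation}
Then, uniformly for $\lambda\in I$,
\[
\log Z_H(\lambda)=\frac nk\bigl(\log(\lambda d)-k+1\bigr)+(1+o(1))n(\lambda d)^{-1/k}.
\]
\end{theorem}

Lee's main theorem~\cite[Theorem~1.6]{Lee} has the same conclusion as $n\to\infty$, under the assumptions
\[
d\ge n^\eps,\qquad \Gamma(H)\le Cd^{-1/k}n^{-\eps},\qquad b_\pi(H)\le Cd^{m(\pi)/k}n^{-\eps}\quad(\pi\in\Pi_k),
\]
with $\eps>0$ and $C\ge1$ fixed.
These force $d\to\infty$.
They also imply~\eqref{eq:hyp}, since $d\le n^{k-1}$ gives $n^{-\eps}(\log d)^2\to0$.
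The sequence in Theorem~\ref{thm:main} is arbitrary, so the error is uniform over Lee's class.
Thus Theorem~\ref{thm:main} contains his theorem in full.

As in~\cite[Theorem~1.7]{Lee}, the count determines the typical size of a random matching and its large deviations.

\begin{corollary}[Matching statistics]\label{cor:statistics}
In the setting of Theorem~\ref{thm:main}, let $X$ be the number of vertices missed by a matching drawn from the Gibbs measure, and put $\mu=n(\lambda d)^{-1/k}$.
The following hold uniformly for $\lambda\in I$.
\begin{enumerate}[(a)]
\item $X/\mu\to1$ in $L^2$.
\item For fixed $x>1$ we have $\log\Prob(X\ge x\mu)=-(x\log x-x+1+o(1))\mu$.
For fixed $0<x<1$ the same formula holds for $\log\Prob(X\le x\mu)$.
\end{enumerate}
\end{corollary}

A linear hypergraph has $\Gamma\le2d^{-1/(k-1)}$ and $b_\pi=0$ for all $\pi\in\Pi_k$.
Hence the corollary applies to all regular linear hypergraphs with $d\to\infty$, whatever their order.

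\subsection{Proof overview}

Most of Lee's proof is devoted to the lower bound.
He runs the random greedy process in logarithmically many stages.
Degrees are controlled by the theorem of Bennett and Bohman and higher codegrees by Freedman's inequality, and regularity is restored after each stage by a completion.
He then obtains the second-order term by thinning a Gibbs matching and bounding the entropy of its reconstruction.
All of this is replaced here by Lemma~\ref{lem:increments} and Proposition~\ref{prop:lower}.

Our lower bound constructs no matching.
Keep each vertex independently with probability $p$, and let $\alpha(p)$ be the average increase in the log partition function of the induced subhypergraph when one vertex is added.
Then $\log Z_H(\lambda)=n\int_0^1\alpha(p)\dd p$.
The key observation is that adding all $k$ vertices of an edge gives an average increase close to $k\alpha(p)$.
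Indeed, the increase at a vertex $v$ is a bounded function of independent bits, and the edges through $v$ overlap little, so conditioning on one of these edges typically has almost no effect on its mean.
With this observation, the vertex deletion recursion for $Z$ becomes an inequality for the single number $\alpha(p)$.
Integrating it gives both terms of the formula at once.
The coefficients $b_\pi$ play no role in this direction.

For the upper bound, we view a matching as a partition of the vertex set into edges and singletons, and we generate such a partition greedily from random priorities.
Jensen's inequality shows that each matching $M$ is produced with probability at least $\lambda^{|M|}/K$, for an explicit $K$, and so $Z_H(\lambda)\le K$.
Edges and singletons are treated together, so the uncovered set needs no separate entropy estimate.

Several ingredients have a history.
The integral formula for $\log Z_H(\lambda)$ is an instance of the Margulis--Russo formula~\cite{Margulis,Russo}, and also of Owen's formula for the Shapley value~\cite{Owen}.
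Computing a free energy from one-vertex increments is the idea of the cavity method; see Gamarnik and Katz~\cite{GaK}.
The deletion recursion is classical~\cite{HL} and is central to~\cite{KK}.
Buys, van den Heuvel and Kang~\cite{BHK} average a deletion recursion over a random vertex to count independent sets.
Our upper bound descends from the random-order arguments of Radhakrishnan~\cite{Rad} and of~\cite{LL,Luria}, and it sorts edges by Lee's intersection patterns.
For permanents, upper bounds through the output probabilities of a sequential sampler appear in work of Huber~\cite{Huber} and of Anari and Rezaei~\cite{AR}.

\section{Preliminaries}\label{sec:prelim}

From now on $H=(V,E)$ is $d$-regular and $k$-uniform, with $k\ge3$, $d\ge1$ and $|V|=n$, so that $|E|=nd/k$.
The letters $e,f$ denote edges, $\ee=\exp(1)$, and logarithms are to base $\ee$.

For $F\colon2^V\to\mathbb R$ and $S,U\subseteq V$, put
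\[
\nabla_SF(U)=F(U\cup S)-F(U\setminus S),
\]
and abbreviate $\nabla_{\{v\}}$ to $\nabla_v$.
Note that $\nabla_SF(U)$ depends only on $U\setminus S$.
Let $U_p\subseteq V$ contain each vertex independently with probability $p$, and define
\begin{equation}\label{eq:alphabeta}
\alpha(p)=\frac1n\sum_{v\in V}\E\,\nabla_vF(U_p),
\qquad
\beta(p)=\frac1{nd}\sum_{e\in E}\E\,\nabla_eF(U_p).
\end{equation}
Thus $\alpha(p)$ is the mean increment of $F$ at a vertex, and $k\beta(p)$ is its mean increment at an edge.
We need two standard facts.

\begin{fact}[Margulis--Russo formula]\label{fact:russo}
Every $F\colon2^V\to\mathbb R$ satisfies
\[
F(V)-F(\varnothing)=n\int_0^1\alpha(p)\dd p.
\]
\end{fact}

\begin{proof}
If each vertex $v$ is kept with its own probability $p_v$, then $\E F$ is affine in $p_v$ with slope $\E\,\nabla_vF$.
By the chain rule, the derivative of $\E F(U_p)$ is $n\alpha(p)$.
\end{proof}

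\begin{fact}[Deletion recursion]\label{fact:recursion}
Let $\lambda>0$ and $F(U)=\log Z_{H[U]}(\lambda)$.
For all $U\subseteq V$ and $v\in V$ we have $0\le\nabla_vF(U)\le\log(1+\lambda d)$, and
\begin{equation}\label{eq:recursion}
|U|=\sum_{v\in U}\exp\bigl(-\nabla_vF(U)\bigr)+k\lambda\sum_{e\subseteq U}\exp\bigl(-\nabla_eF(U)\bigr).
\end{equation}
\end{fact}

\begin{proof}
Write $Z(U)=Z_{H[U]}(\lambda)$, which is increasing in $U$.
For $v\in U$, sort the matchings of $H[U]$ by the edge, if any, that covers $v$.
This gives
\[
Z(U)=Z(U\setminus\{v\})+\lambda\sum_{e:\,v\in e\subseteq U}Z(U\setminus e).
\]
The right side lies between $Z(U\setminus\{v\})$ and $(1+\lambda d)Z(U\setminus\{v\})$, which proves the bounds on $\nabla_vF$.
Dividing by $Z(U)$ and summing over $v\in U$ proves~\eqref{eq:recursion}.
\end{proof}

\section{Random induced subhypergraphs}\label{sec:increments}

We now compare the two averages in~\eqref{eq:alphabeta}.
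The comparison holds for every set function with bounded increments, and it is the only step of the lower bound that involves codegrees.

\begin{lemma}[Vertex and edge increments]\label{lem:increments}
Suppose that $F\colon2^V\to\mathbb R$ satisfies $|\nabla_vF(U)|\le L$ for all $v$ and $U$.
Then
\[
\int_0^1|\beta(p)-\alpha(p)|\dd p\le2^kL\,\Gamma\,(2+\log d).
\]
\end{lemma}

\begin{proof}
Fix $0<p<1$, and write $U=U_p$ and $q=\min\{p,1-p\}$.
Order $V$ arbitrarily.
For $v\in e$, let $e_{<v}=\{u\in e:u<v\}$, let $A_{v,e}$ be the event that $U\cap(e\setminus\{v\})=e_{<v}$, and put
\[
Y_{v,e}=\frac{\mathbf 1_{A_{v,e}}}{\Prob(A_{v,e})},
\qquad
Y_v=\frac1d\sum_{e\ni v}Y_{v,e}.
\]
These variables are nonnegative and have mean one.

\step{Telescoping along an edge.}
Adding the vertices of $e$ in increasing order gives
\[
\nabla_eF(U)=\sum_{v\in e}\nabla_vF\bigl((U\setminus e)\cup e_{<v}\bigr).
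\]
The summand indexed by $v$ is independent of $A_{v,e}$, and it equals $\nabla_vF(U)$ on that event.
Its expectation is therefore $\E[Y_{v,e}\nabla_vF(U)]$.
Summing over all edges, we get
\begin{equation}\label{eq:difference}
|\beta(p)-\alpha(p)|
=\Bigl|\frac1n\sum_{v\in V}\E\bigl[(Y_v-1)\nabla_vF(U)\bigr]\Bigr|
\le L\max_{v\in V}\E|Y_v-1|.
\end{equation}

\step{The variance.}
Let $e$ and $f$ be edges through $v$, possibly equal, and let $j=|e\cap f|$.
If $j=1$, then $Y_{v,e}$ and $Y_{v,f}$ are independent.
If $j\ge2$, then $A_{v,e}$ and $A_{v,f}$ both prescribe $U$ on the $j-1$ vertices of $(e\cap f)\setminus\{v\}$.
When the two prescriptions differ, $\E[Y_{v,e}Y_{v,f}]=0$.
When they agree, $\E[Y_{v,e}Y_{v,f}]$ is the reciprocal of the probability of this common prescription.
In both cases $\Cov(Y_{v,e},Y_{v,f})\le q^{1-j}$.
Given $e$ and $j$, there are at most $\binom{k-1}{j-1}\Delta_j$ choices of $f$, so
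\[
\Var Y_v\le\sum_{j=2}^k\binom{k-1}{j-1}\frac{\Delta_j}{d\,q^{j-1}}.
\]
By~\eqref{eq:Gamma}, we have $\Delta_2/d\le\Gamma^2$ and $\Delta_j/d\le\Gamma^{j-1}$ for $j\ge3$.
If $q\ge\Gamma$, each fraction in the sum is thus at most $(\Gamma/q)^2$, and $\E|Y_v-1|\le(\Var Y_v)^{1/2}\le2^k\Gamma/q$.
For every $q$ we have $\E|Y_v-1|\le2$.
Hence~\eqref{eq:difference} yields
\[
|\beta(p)-\alpha(p)|\le2^kL\min\{1,\Gamma/q\}.
\]
Finally, $\Gamma\ge d^{-1/2}$ because $\Delta_2\ge1$, and so
\[
\int_0^1\min\{1,\Gamma/q\}\dd p
\le2\Bigl(d^{-1/2}+\int_{d^{-1/2}}^1\frac\Gamma q\dd q\Bigr)
\le\Gamma(2+\log d).\qedhere
\]
\end{proof}

\section{Refined partition function estimates}\label{sec:counting}

For $\lambda>0$, set
\[
a=(\lambda d)^{-1/k},
\qquad
R=\frac1n\log Z_H(\lambda)-\frac{\log(\lambda d)-k+1}{k}.
\]
Theorem~\ref{thm:main} says that $R=(1+o(1))a$.
We prove explicit bounds on $R$ in both directions, valid for every regular $H$ and every $\lambda>0$.

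\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have
\[
R\ge\frac a{1+a}-2^k\,\Gamma\,(2+\log d)\log(1+\lambda d).
\]
\end{proposition}

\begin{proof}
Let $F(U)=\log Z_{H[U]}(\lambda)$ and $0<p\le1$.
Take expectations in~\eqref{eq:recursion} with $U=U_p$.
The event $S\subseteq U_p$ is independent of $\nabla_SF(U_p)$, so
\[
np=p\sum_{v\in V}\E\exp\bigl(-\nabla_vF(U_p)\bigr)
+k\lambda p^k\sum_{e\in E}\E\exp\bigl(-\nabla_eF(U_p)\bigr).
\]
Apply Jensen's inequality to each sum, averaging over both the index and $U_p$.
After division by $n$, this gives
\begin{equation}\label{eq:scalar}
p\ge p\,\ee^{-\alpha(p)}+\lambda d\bigl(p\,\ee^{-\beta(p)}\bigr)^k.
\end{equation}
Let $z(p)$ be the positive solution of $z+\lambda dz^k=p$.
By~\eqref{eq:scalar}, at least one of $p\,\ee^{-\alpha(p)}$ and $p\,\ee^{-\beta(p)}$ is at most $z(p)$.
In either case,
\[
\alpha(p)\ge\log\frac p{z(p)}-|\beta(p)-\alpha(p)|.
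\]
Integrate this over $p$.
Since $F(\varnothing)=0$, Fact~\ref{fact:russo} and Lemma~\ref{lem:increments} with $L=\log(1+\lambda d)$ give
\begin{equation}\label{eq:integrated}
\frac1n\log Z_H(\lambda)\ge\int_0^1\log\frac p{z(p)}\dd p-2^k\,\Gamma\,(2+\log d)\log(1+\lambda d).
\end{equation}

It remains to evaluate the integral.
Put $x=z(1)$, so that $\lambda dx^k=1-x$.
Integrating by parts and using $p/z=1+\lambda dz^{k-1}$, we find
\[
\int_0^1\log\frac p{z(p)}\dd p
=-1-\log x+\int_0^x(1+\lambda dz^{k-1})\dd z
=-1-\log x+x+\frac{1-x}k.
\]
Now $-k\log x=\log(\lambda d)-\log(1-x)\ge\log(\lambda d)+x$.
Hence the integral is at least $(\log(\lambda d)-k+1)/k+x$.
Also $x=a(1-x)^{1/k}\ge a(1-x)$, so $x\ge a/(1+a)$.
The proposition now follows from~\eqref{eq:integrated}.
\end{proof}

\subsection{Upper bound}

The upper bound has two cutoff parameters, $\tau$ and $\eta$.
They limit the contribution of edges that meet some matching edge in more than one vertex.
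For $0<\eta<1$, let
\[
c_\eta=\frac{\eta^{-\eta/(1-\eta)}}{1-\eta},
\]
and note that $c_\eta\to1$ as $\eta\to0$.

\begin{proposition}\label{prop:upper}
For all $\tau,\eta\in(0,1)$ we have $R\le c_\eta a+\tau+\rho$, where
\[
\rho=\frac{k(\Delta_2-1)}{d\eta^k}
+\frac{\log(\ee/\tau)}{d\tau^{k-1}}\Bigl(\tau+\sum_{\pi\in\Pi_k}b_\pi\tau^{m(\pi)}\Bigr).
\]
\end{proposition}

\begin{proof}
A \emph{tile} is an edge of $H$ or a singleton $\{v\}$ with $v\in V$.
For $0<t\le1$, define the rates
\[
r_e(t)=\frac1{d\max\{t,\tau\}^k},
\qquad
r_{\{v\}}(t)=\frac{c_\eta a}t.
\]
Give each tile $A$ an independent priority in $[0,1]$ with distribution function
\[
G_A(t)=\exp\Bigl(-\int_t^1r_A(s)\dd s\Bigr).
\]
This law has density $r_AG_A$ on $(0,1]$ and may have an atom at $0$.
Scan the tiles in order of decreasing priority, breaking ties by a fixed rule, and accept a tile if it is disjoint from all tiles accepted earlier.
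Let $Q(M)$ be the probability that the set of accepted edges is $M$.

\step{The probability of one matching.}
Fix a matching $M$ and let $W=V\setminus V(M)$.
Let $\calP$ be the partition of $V$ into the edges of $M$ and the singletons of $W$.
Given positive numbers $(t_B)_{B\in\calP}$, extend the notation to all tiles by
\[
t_A=\max\{t_B:B\in\calP,\ B\cap A\ne\varnothing\}.
\]
Suppose that each $B\in\calP$ has priority $t_B$ and that each tile $A\notin\calP$ has priority less than $t_A$.
Then every tile outside $\calP$ is scanned after some member of $\calP$ that it meets.
By induction along the scan, the accepted tiles are exactly the members of $\calP$.
Therefore
\[
Q(M)\ge\int_{(0,1]^{\calP}}\ \prod_{B\in\calP}r_B(t_B)\prod_AG_A(t_A)\dd t,
\]
where the second product is over all tiles.

Restrict the integral to the box on which $t_{\{w\}}\ge\eta$ for all $w\in W$.
This box has volume $(1-\eta)^{|W|}$.
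For the rest of the proof, $\Prob$ and $\E$ refer to a uniformly random point $(t_B)_{B\in\calP}$ of the box.
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\log Q(M)\ge|W|\log(1-\eta)+\sum_{B\in\calP}\E\log r_B(t_B)-\sum_A\kappa_A,
\end{equation}
where
\[
\kappa_A=-\E\log G_A(t_A)=\int_0^1r_A(s)\,\Prob(t_A\le s)\dd s.
\]

\step{The parts of $\calP$.}
For $e\in M$ and $w\in W$, direct integration gives
\begin{align*}
\E\log r_e(t_e)&=k(1-\tau)-\log d,\\
\E\log r_{\{w\}}(t_{\{w\}})&=\log(c_\eta a)+1+\frac{\eta\log\eta}{1-\eta}=1+\log a-\log(1-\eta).
\end{align*}
Recall that $|W|=n-k|M|$ and $-k\log a=\log(\lambda d)$.
The first two terms on the right of~\eqref{eq:jensen} thus add up to
\begin{equation}\label{eq:gain}
|M|\log\lambda+n(1+\log a)-k\tau|M|
\ge|M|\log\lambda+n(1+\log a-\tau).
\end{equation}

\step{The sum over all tiles.}
The coordinates $t_B$ are independent, and each satisfies $\Prob(t_B\le s)\le s$.
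Hence $\Prob(t_A\le s)\le s^m$ if $A$ meets exactly $m$ parts of $\calP$.
There are four kinds of tiles.
\begin{enumerate}[(i)]
\item Each of the $n$ singletons has $\kappa_A\le c_\eta a$.
\item An edge meeting $k$ parts has $\kappa_A\le1/d$.
There are at most $nd/k$ such edges.
\item An edge that meets $W$ and meets fewer than $k$ parts has $t_A\ge\eta$, so $\kappa_A\le1/(d\eta^k)$.
Such an edge is not in $M$, but it shares two vertices with an edge of $M$.
There are therefore at most $\binom k2|M|(\Delta_2-1)\le kn(\Delta_2-1)$ of them.
\item An edge contained in $V(M)$ that meets $m<k$ parts has
\[
\kappa_A\le\frac1d\int_0^1\max\{s,\tau\}^{m-k}\dd s
\le\frac{\tau^{m+1-k}}d\int_0^1\frac{\dd s}{\max\{s,\tau\}}
=\frac{\log(\ee/\tau)}{d\tau^{k-1}}\,\tau^m.
\]
The edges with $m=1$ are those of $M$, and there are at most $n$ of them.
Every other edge of this kind has a pattern $\pi\in\Pi_k$ with $m(\pi)=m$, and at most $b_\pi n$ edges have pattern $\pi$.
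\end{enumerate}
Altogether $\sum_A\kappa_A\le n(c_\eta a+1/k+\rho)$.
Inserting this and~\eqref{eq:gain} into~\eqref{eq:jensen}, we obtain
\[
Q(M)\ge\lambda^{|M|}\exp\Bigl(-n\Bigl(\frac{\log(\lambda d)-k+1}k+c_\eta a+\tau+\rho\Bigr)\Bigr).
\]
Since $\sum_MQ(M)=1$, summing over all matchings proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All estimates below are uniform for $\lambda\in I$, where $a=\Theta(d^{-1/k})$ and $\log(1+\lambda d)=O(\log d)$.
Proposition~\ref{prop:lower} and~\eqref{eq:hyp} give
\[
R\ge a-a^2-O\bigl(\Gamma(\log d)^2\bigr)=(1-o(1))a.
\]
In the other direction, fix $\eta\in(0,1)$ and apply Proposition~\ref{prop:upper} with $\tau=\eta d^{-1/k}$.
Since $\Delta_2/d\le\Gamma^2$, the hypotheses~\eqref{eq:hyp} give
\[
\rho=O_{k,\eta}\Bigl(\Gamma^2+d^{-1/k}(\log d)\Bigl(d^{-1/k}+\sum_{\pi\in\Pi_k}b_\pi d^{-m(\pi)/k}\Bigr)\Bigr)=o(a).
\]
Thus $R\le(c_\eta+\eta\lambda^{1/k}+o(1))a$ for every fixed $\eta$.
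Letting $\eta\to0$ shows that $R\le(1+o(1))a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $\tau=d^{-1/(k-1)}$.
Then $\Gamma\le2\tau$ and $a^2=O(\tau)$, so Proposition~\ref{prop:lower} gives $R\ge a-O(\tau(\log d)^2)$.
In Proposition~\ref{prop:upper} we have $\Delta_2=1$ and $b_\pi=0$, so $\rho=\tau\log(\ee/\tau)$ for every $\eta$.
Letting $\eta\to0$ gives $R\le a+O(\tau\log d)$.
\end{proof}

\section{Matching statistics}\label{sec:statistics}

Following~\cite[Section~7]{Lee}, we obtain the exponential moments of $X$ by changing the activity.
We use the following case of the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ}.
Suppose that $\mu\to\infty$ and that $\mu^{-1}\log\E\,\ee^{sX}\to\Lambda(s)$ for every real $s$, where $\Lambda$ is finite and differentiable.
Then $X/\mu$ satisfies the large deviation principle with speed $\mu$ and rate function $x\mapsto\sup_s(sx-\Lambda(s))$.

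\begin{proof}[Proof of Corollary~\ref{cor:statistics}]
To obtain uniformity, let $\lambda\in I$ vary arbitrarily along the sequence.
We have $\mu\to\infty$, because $n\ge d^{1/(k-1)}$.
For fixed $s\in\mathbb R$, the identity $X=n-k|M|$ and Theorem~\ref{thm:main}, applied on the intervals $I$ and $\ee^{-ks}I$, give
\begin{equation}\label{eq:mgf}
\log\E\,\ee^{sX}=sn+\log Z_H(\lambda\ee^{-ks})-\log Z_H(\lambda)=(\ee^s-1+o(1))\mu.
\end{equation}

For (a), fix $\delta>0$ and choose $s>0$ so small that $\ee^{\pm s}-1\mp s<s\delta$ for both signs.
Put $D=|X-\mu|-\delta\mu$.
By~\eqref{eq:mgf}, we eventually have
\[
\E\,\ee^{sD}\le\ee^{-s\delta\mu}\bigl(\E\,\ee^{s(X-\mu)}+\E\,\ee^{-s(X-\mu)}\bigr)\le2.
\]
As $\max\{D,0\}^2\le2s^{-2}\ee^{sD}$, it follows that $\|X-\mu\|_2\le\delta\mu+2/s$.
This proves (a), since $\mu\to\infty$ and $\delta$ is arbitrary.

For (b), apply the G\"artner--Ellis theorem with $\Lambda(s)=\ee^s-1$.
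On $(0,\infty)$ the rate function is $x\log x-x+1$.
It is continuous, decreasing on $(0,1]$ and increasing on $[1,\infty)$, which gives both tail estimates.
\end{proof}

\section{Concluding remarks}

The applications in~\cite{Lee} that rest on the weighted counting theorem may use Theorem~\ref{thm:main} in its place.
We close with two further comments.

\parhead{Nearly perfect matchings.}
Lemma~\ref{lem:increments} does the work usually assigned to the nibble.
To see this in the simplest setting, let $F(U)$ be the largest size of a matching in $H[U]$.
Then $0\le\nabla_vF\le1$ for every vertex and $\nabla_eF\ge1$ for every edge, so $\beta(p)\ge1/k$.
By Fact~\ref{fact:russo} and Lemma~\ref{lem:increments}, $H$ has a matching with at least
\[
\frac nk-2^kn\,\Gamma\,(2+\log d)
\]
edges.
Bounds of this type were proved by the nibble for linear hypergraphs in~\cite{AKS}, and for nearly regular hypergraphs with general codegrees in~\cite{GK}.

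\parhead{Variance and pointwise vacancy.}
Our estimates concern averages over all vertices, and their errors can be much larger than $\sqrt\mu$.
They do not settle whether $\Var X=(1+o(1))\mu$, or whether Kahn's pointwise prediction holds for linear hypergraphs of polynomial degree.
Both questions are raised in~\cite[Section~9]{Lee}.

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, J.~H.~Kim and J.~Spencer, \emph{Nearly perfect matchings in regular simple hypergraphs}, Israel J. Math. \textbf{100} (1997), 171--187.

\bibitem{AR} N.~Anari and A.~Rezaei, \emph{A tight analysis of Bethe approximation for permanent}, SIAM J. Comput. \textbf{54} (2025), FOCS19-81--FOCS19-101.

\bibitem{AK} A.~S.~Asratian and N.~N.~Kuzjurin, \emph{On the number of nearly perfect matchings in almost regular uniform hypergraphs}, Discrete Math. \textbf{207} (1999), 1--8.

\bibitem{BB} P.~Bennett and T.~Bohman, \emph{A natural barrier in random greedy hypergraph matching}, Combin. Probab. Comput. \textbf{28} (2019), 816--825.

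\bibitem{BF} P.~Bennett and A.~Frieze, \emph{Binomial random matroids}, arXiv:2603.10293 (2026).

\bibitem{BHK} P.~Buys, J.~van den Heuvel and R.~J.~Kang, \emph{Triangle-free graphs with the fewest independent sets}, preprint (2025).

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{GaK} D.~Gamarnik and D.~Katz, \emph{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. \textbf{137} (2009), 205--232.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph matchings}, J. Lond. Math. Soc. \textbf{109} (2024), e12899.

\bibitem{GK} S.~Gould and T.~Kelly, \emph{Advancing the R\"odl nibble: New bounds on matchings and the list chromatic index of hypergraphs}, arXiv:2511.11375 (2025).

\bibitem{Gupta} A.~Gupta, \emph{A rate for the average vacancy of uniformly random matchings in linear hypergraphs}, arXiv:2609.26133 (2026).

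\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{Huber} M.~Huber, \emph{Exact sampling from perfect matchings of dense nearly regular bipartite graphs}, arXiv:math/0310059 (2003).

\bibitem{Kahn} J.~Kahn, \emph{Asymptotics of hypergraph matching, covering and coloring problems}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 1353--1362.

\bibitem{KK} J.~Kahn and J.~H.~Kim, \emph{Random matchings in regular graphs}, Combinatorica \textbf{18} (1998), 201--226.

\bibitem{Keevash} P.~Keevash, \emph{The terminal leave in random greedy hypergraph matching}, arXiv:2610.20414 (2026).

\bibitem{LeeCounter} H.~Lee, \emph{Random matchings in linear hypergraphs}, Forum Math. Sigma \textbf{14} (2026), e117.

\bibitem{Lee} H.~Lee, \emph{Matching statistics in regular hypergraphs and applications}, arXiv:2611.17197 (2026).

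\bibitem{LL} N.~Linial and Z.~Luria, \emph{An upper bound on the number of Steiner triple systems}, Random Structures Algorithms \textbf{43} (2013), 399--406.

\bibitem{Luria} Z.~Luria, \emph{New bounds on the number of $n$-queens configurations}, arXiv:1705.05225 (2017).

\bibitem{Margulis} G.~A.~Margulis, \emph{Probabilistic characteristics of graphs with large connectivity}, Problemy Peredachi Informatsii \textbf{10} (1974), no.~2, 101--108.

\bibitem{Owen} G.~Owen, \emph{Multilinear extensions of games}, Management Sci. \textbf{18} (1972), 64--79.

\bibitem{Rad} J.~Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

\bibitem{Russo} L.~Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 229--237.

\end{thebibliography}

\end{document}
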